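\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large\bf
Irrationality measures of certain Lambert series\\ using Hankel determinants
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We use Hankel determinants to construct integer polynomials which are very small near
\[
h^{+}(q_1,q_2)=\sum_{k=1}^\infty\frac{q_1^k}{1+q_2^k},\qquad
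q_1\in\Q,\quad 0<|q_1|<1,\quad 1/q_2\in\Z\setminus\{0,\pm1\}.
\]
They show that the irrationality measure of $h^+(q_1,q_2)$ is less than $4.64$, where Coussement and Smet obtained $31.67\ldots$. They also give the bound $5.8$ for the generalized $q$-logarithm at arbitrary rational arguments. The special case $h^+(q,q^2)$, a $q$-analogue of $\pi/4$, is treated separately, with the bound $3.79$. Finally, we extend the irrationality statements to a range of non-integral rational bases.
\end{abstract}

\section{Introduction}

The subject of this paper is the irrationality measure of the Lambert series
\begin{equation}\label{h}
h^{\pm}=h^{\pm}(q_1,q_2):=\sum_{k=1}^\infty\frac{q_1^k}{1\pm q_2^k},\qquad
q_1\in\Q,\quad 0<|q_1|<1,\quad 1/q_2\in\Z\setminus\{0,\pm1\}.
\end{equation}
The irrationality measure $\mu(\xi)$ of a real irrational number $\xi$ is the infimum of all $\kappa$ for which $|\xi-b'/b|\le b^{-\kappa}$ has only finitely many solutions in integers $b'$ and $b\ge1$. We regard \eqref{h} as part of the larger family
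\begin{equation}\label{F}
F=F(x,z):=\sum_{m=0}^\infty\frac{z^m}{1-xq^m},\qquad q=1/p,\quad |p|>1,
\end{equation}
where
\begin{equation}\label{xz}
x,z\in\Q,\qquad 0<|z|<1,\qquad x\notin\{0,1,p,p^2,\dots\}.
\end{equation}
Indeed, $h^+(z,q)=F(-1,z)-\frac12$ and $h^-(z,q)=zF(q,z)$. The generalized $q$-logarithm $\ell_p(x,z)=x\sum_{k\ge1}z^k/(p^k-x)$ equals $qxzF(qx,qz)$. A well-known special case is
\begin{equation}\label{piq}
\pi_q:=1+4h^+(q,q^2)=\Bigl(\sum_{k\in\Z}q^{k^2}\Bigr)^2,
\end{equation}
which is a $q$-analogue of $\pi$.

The irrationality of $h^-$ goes back to Erd\H{o}s \cite{Er} for $q_1=q_2$ and to Borwein \cite{Bo} in general. For positive $q_1,q_2$, Coussement and Smet \cite{CS} used little $q$-Jacobi polynomials to prove that $h^\pm$ is irrational, with
\[
\mu(h^-)\le\frac{6\pi^2}{\pi^2-6}=15.30\ldots,\qquad
\mu(h^+)\le\frac{6\pi^2}{\pi^2-8}=31.67\ldots,
\]
and with smaller bounds when $q_i=q^{r_i}$. The number $h^-$ is a value of the ordinary $q$-logarithm. For such values Matala-aho, V\"a\"an\"anen and Zudilin \cite{MVZ} have the bound $3.7634$, and the bound $2.9384$ for $h^+(q,q)$. Bundschuh and Zudilin \cite{BZ1,BZ2} studied $\ell_p(x,z)$ for multiplicatively dependent $x,z,p$ and proved $\mu(\pi_q)<6.504$. Recently Koizumi and Yokoi \cite{KY} improved one of the bounds of \cite{BZ2} and recovered those of \cite{CS} for $h^-(q^{r_1},q^{r_2})$. For integral $p$, Zudilin \cite{Z1} showed that all the numbers \eqref{F}, \eqref{xz} are irrational. He pointed out that a measure would follow from a suitable non-vanishing statement, but gave no value. We are not aware of an explicit measure in this generality, nor of an improvement of the bound $31.67\ldots$ for general $q_1$.

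Instead of linear forms we work with polynomials of large degree, and we apply the following criterion.

\begin{lemma}\label{crit}
Let $\xi\in\mathbb{R}$, $\Lambda>1$ and $S>0$. Let $\rho\ge0$ be continuous and strictly increasing on $[0,1]$, and put $I(\tau)=\int_{1-\tau}^1\rho(v)\,dv$. Suppose that for every large $n$ there are two polynomials $Q\in\Z[X]$ of degree at most $n$ such that
\begin{enumerate}
\item[(i)] they have no common rational zero;
\item[(ii)] both satisfy $|Q^{(r)}(\xi)|/r!\le\Lambda^{(I(r/n)-S+o(1))n^3}$, uniformly for $0\le r\le n$.
\end{enumerate}
Then $\xi$ is irrational, and $\mu(\xi)\le1/\tau$ for every $\tau\in(0,1)$ with $I(\tau)\le S$.
\end{lemma}

\begin{proof}
Otherwise there are $\kappa>1/\tau$ and fractions $b'/b$, not necessarily reduced, with $b\to\infty$ and $|\xi-b'/b|\le b^{-\kappa}$. Put $R=\rho(1-\tau)>0$. Since $I$ is concave, $I(s)-sR\le S-\tau R$ on $[0,1]$. Let $n$ be the largest integer with $\Lambda^{Rn^2}\le b^\kappa$, and choose $Q$ with $Q(b'/b)\ne0$. Taylor's formula gives
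\[
b^{-n}\le|Q(b'/b)|\le\Lambda^{(-\tau R+o(1))n^3}=b^{(-\kappa\tau+o(1))n},
\]
which is false for large $b$.
\end{proof}

The polynomials are constructed in Section~\ref{sec2}. They are Hankel determinants whose entries are Pad\'e-type linear forms of the kind found in \cite{BZ2,CS}, with $F$ replaced by an indeterminate. Section~\ref{sec3} contains their asymptotics, Section~\ref{sec4} deals with \eqref{piq}, and Section~\ref{sec5} with rational bases.

Several ingredients have earlier sources. Hankel determinants were applied to $q$-series by B\'ezivin \cite{Be}, and their cyclotomic factors were exploited in \cite{KRVZ}. The closest work is \cite{Z1}, which uses a different Hankel determinant for the same function; see also \cite{Z2} for the use of Heine's formula in irrationality proofs. Our non-vanishing argument rests on a functional equation without rational solutions, as does the one for zeta values in \cite[Section~5]{FLSZ}. The improvements come from estimating the determinant as a whole at $p=0$ and at every root of unity, and from using all of its Taylor coefficients at $F$. We obtain the following theorems.

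\begin{theorem}\label{main}
Let $p$ be an integer with $|p|\ge2$, and let $x,z$ satisfy \eqref{xz}. Then
\[
\mu\bigl(F(x,z)\bigr)<5.8 .
\]
Moreover, for all $q_1,q_2$ as in \eqref{h},
\[
\mu\bigl(h^+(q_1,q_2)\bigr)<4.64 .
\]
\end{theorem}

\begin{theorem}\label{special}
If $1/q\in\Z\setminus\{0,\pm1\}$, then $\mu\bigl(h^+(q,q^2)\bigr)=\mu(\pi_q)<3.79$.
\end{theorem}

\begin{theorem}\label{rational}
Let $p=1/q=b_1/b_2$ with integers $|b_1|>b_2\ge1$, and let $x,z$ satisfy \eqref{xz}. If $b_2\le|b_1|^{0.402}$, then $F(x,z)$ is irrational. If $b_2\le|b_1|^{0.461}$, for instance if $q=2/5$, then $h^+(z,q)$ is irrational. In both cases the irrationality measure is finite.
\end{theorem}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
number & earlier bound & new bound\\
\hline
$h^+(q_1,q_2)$, any rational $q_1$ & $31.68$ \cite{CS} & $4.64$\\
$h^+(q^{r_1},q^{r_2})$, $(r_1,r_2)=1$, $3\le r_2\le10$ & from $9.41$ to $23.28$ \cite{CS} & $4.64$\\
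$h^+(q,q^2)$ and $\pi_q$ & $10.56$ \cite{CS}, $6.504$ \cite{BZ1} & $3.79$\\
$F(x,z)$, any $x,z$ as in \eqref{xz} & no explicit bound \cite{Z1} & $5.8$\\
\hline
\end{tabular}
\caption{\label{tab}Upper bounds for the irrationality measure.}
\end{center}
\end{table}

\begin{remark}
Table~\ref{tab} compares the bounds. In \cite[Section~5]{CS} smaller bounds $\chi^+(r_2)$ are derived from a divisibility property which was observed numerically. The values listed there for $2\le r_2\le10$ all exceed $5.72$, so they now hold unconditionally. For $h^-$ with integral $1/q_2$, and for $h^+(q,q)$, the known bounds are smaller than those of Theorem~\ref{main}, and we claim nothing new. Together with \cite{MVZ}, the theorem shows that every number in \eqref{h} has measure less than $4.64$. The expected value is $2$, and this we have not been able to prove.
\end{remark}

\section{Polynomial approximation}\label{sec2}

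In this section $p=1/q$, $x$, $z$ and $X$ are indeterminates. We write $(t;q)_k=\prod_{h=0}^{k-1}(1-tq^h)$ and $u_+=\max(u,0)$, and $\Phi_l$ is the $l$th cyclotomic polynomial. Fix real numbers $\alpha,\beta,\gamma$ with
\[
0\le\beta,\gamma\le\alpha\le1,\qquad \beta+\gamma<1 .
\]
For large $n$, let $a,c,e,f$ be integers with
\begin{equation}\label{par}
a=\alpha n+O(1),\quad e=\beta n+O(1),\quad f=\gamma n+O(1),\quad 0\le e,f\le a,\quad c=a+n .
\end{equation}

\subsection{Hankel determinants}

Define $F_k$ for $k\in\Z$ by $F_0=0$ and $F_{k+1}-F_k=z^k/(1-xq^k)$. Let $\cL$ be the $\Q(p,x)$-linear map given by
\begin{equation}\label{L}
\cL(t^j)=\frac1{1-zq^j}\quad(j\ge0),\qquad
\cL\Bigl(\frac1{1-xq^kt}\Bigr)=z^{-k}(X-F_k)\quad(k\in\Z)
\end{equation}
on the span of these rational functions of $t$. Checking on the basis, we see that
\begin{equation}\label{shift}
\cL\bigl(R(t)\bigr)=R(1)+z\,\cL\bigl(R(qt)\bigr).
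\end{equation}

\begin{definition}
Put
\[
W(t):=\frac{t^{a-f}\,(t;p)_a}{(xq^{-e}t;q)_c},\qquad M_j:=\cL(t^jW),\qquad
\Delta=\Delta_{e,f}(X;x,z):=\det(M_{i+j})_{0\le i,j<n}.
\]
\end{definition}

Thus $\Delta$ is a polynomial in $X$ of degree at most $n$. The weight $W$ vanishes at $1,q,\dots,q^{a-1}$. Its poles are $t_k=p^k/x$ for $-e\le k<c-e$. Put
\[
u_m=z^mW(q^m),\qquad
w_k=z^{-k}\bigl[(1-xq^kt)W(t)\bigr]_{t=t_k}
=\frac{z^{-k}\,t_k^{a-f}\,(t_k;p)_a}{\prod_{k'\ne k}(1-p^{k-k'})},
\]
where $k$ and $k'$ run over the indices of the poles.

\begin{lemma}
Let $F^*=-\sum_{m<0}z^m/(1-xq^m)$. The expansions of $M_j$ at $z=0$ and at $z=\infty$ are
\begin{align}
M_j&=\sum_{m\ge a}u_mq^{mj}+(X-F)\sum_kw_kt_k^j,\label{exp0}\\
M_j&=-\sum_{m<0}u_mq^{mj}+(X-F^*)\sum_kw_kt_k^j.\label{expinf}
\end{align}
\end{lemma}

\begin{proof}
For $R=t^j$, the series $\sum_{m\ge0}z^mR(q^m)$ and $-\sum_{m<0}z^mR(q^m)$ are the two expansions of $1/(1-zq^j)$. For $R=1/(1-xq^kt)$ they equal $z^{-k}(F-F_k)$ and $z^{-k}(F^*-F_k)$. Now decompose $t^jW$ into partial fractions and compare with \eqref{L}.
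\end{proof}

Each expansion presents the $M_j$ as the moments of a system of masses. These sit at \emph{lattice nodes} $q^m$ and at \emph{pole nodes} $t_k$. In either case the Cauchy--Binet formula gives Heine's formula
\begin{equation}\label{heine}
\Delta=\sum_{T}\ \prod_{t\in T}\operatorname{mass}(t)\prod_{\{t,t'\}\subset T}(t-t')^2,
\end{equation}
where $T$ runs over the sets of $n$ nodes. Our estimates are obtained term by term from \eqref{heine}. We also need a symmetry.

\begin{lemma}\label{sym}
With $N=an+\binom n2$ we have
\[
(xq^{-e})^N\Delta_{e,f}(X;x,z)=(zq^{-f})^N\Delta_{f,e}(X;z,x).
\]
\end{lemma}

\begin{proof}
For $0\le i,j<n$ consider the power series
\[
Y_{ij}=\sum_{k,m\ge a}(q^k;p)_a\,(q^m;p)_a\,q^{km}(xq^{i-e})^k(zq^{j-f})^m .
\]
By the $q$-binomial theorem, $\sum_{k\ge a}(q^k;p)_a\,y^k=(q;q)_a\,y^a/(y;q)_{a+1}$. Hence
\[
Y_{ij}=(q;q)_a\,(xq^{i-e})^a\sum_{m\ge a}u_mq^{mj}\,U_i(xq^{m-e}),\qquad
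U_i(y)=\frac{(y;q)_c}{(yq^i;q)_{a+1}} .
\]
The $U_i$ are polynomials of degree $n-1$. They are linearly independent, because $U_i(p^h)=0$ for $0\le h<i$ and $U_i(p^i)\neq0$. Therefore
\[
\det(Y_{ij})=C\,(xq^{-e})^N\Delta_{e,f}(F;x,z),
\]
where $C\in\Q(q)\setminus\{0\}$ depends only on $a$ and $n$. Interchanging $(x,e)$ and $(z,f)$ transposes $(Y_{ij})$ and fixes $F=\sum_{k,m\ge0}q^{km}x^kz^m$. So the identity holds at $X=F$. For numerical $0<|q|,|x|<1$ the function $F=\sum_kx^k/(1-zq^k)$ has infinitely many poles in $z$. Thus $F$ is transcendental over $\Q(p,x,z)$, and the identity holds for all $X$.
\end{proof}

\subsection{Integer polynomials for $F$ and $h^+$}

We first remove the denominators which involve $x$ or $z$. Let
\[
G_f(z)=\prod_{i=0}^{n-1}\ \prod_{h=0}^{a-f+i-1}(p^h-z),\qquad P=G_e(x)\,G_f(z)\,\Delta .
\]

\begin{lemma}\label{den}
$P$ is a Laurent polynomial in $x$ and $z$, with exponents $O(n^2)$. After multiplication by suitable powers of $p$ and of finitely many $\Phi_l(p)$, its coefficients lie in $\Z[p,X]$.
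\end{lemma}

\begin{proof}
By partial fractions and \eqref{L}, each $M_j$ is an element of $\Z[p,x,z,X]$ divided by a product of factors $p$, $x$, $z$, $p^h-1$, $1-xq^k$ and $p^h-z$. For $j<n$, the polynomial part of $t^{i+j}W$ has degree at most $a-f+i-1$. So multiplication by $\prod_{h=0}^{a-f+i-1}(p^h-z)$ turns the entries of row $i$ into Laurent polynomials in $z$ with exponents $O(n)$. Hence $G_f(z)\Delta$ is a Laurent polynomial in $z$ with exponents $O(n^2)$. By Lemma~\ref{sym}, the same holds for $G_e(x)\Delta$ with respect to $x$. Unique factorization gives the result.
\end{proof}

For an irreducible polynomial $\varpi$ in $p$, let $\ord_\varpi$ be the corresponding valuation of $\Q(p,x)$. The order of a Laurent series in $z$ or $1/z$, depending polynomially on $X$, is defined as the infimum of the orders of its coefficients. The polynomials $G_e$ and $G_f$ have non-negative order. So a lower bound for the orders of all terms of \eqref{heine} is a lower bound for $\ord_\varpi P$.

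\begin{lemma}\label{ordp}
We have $\ord_pP\ge\nu$ for an integer $\nu=\Pi n^3+O(n^2)$, where, with $g=1-\beta-\gamma$,
\begin{equation}\label{Pi}
\Pi=\frac{(1+\alpha-\beta)^2}2-\frac{g\beta^2}2-\frac{2\beta^3}3+\frac{g^3}{36}-\frac{(1-\beta+\gamma)^3}{12}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{expinf}. A lattice node has order $s=-m\ge1$, and a pole node has order $s=k\ge-e$. Since $\ord_p(X-F^*)=0$, in both cases the mass has order at least
\[
(a-f)s-\sum_{h=0}^{a-1}(-s-h)_++\sum_{k'=-e}^{c-e-1}(k'-s)_+ .
\]
Let $s_0\le\dots\le s_{n-1}$ be the orders of the nodes in $T$. The product of squared differences has order at least $\sum_i2(n-1-i)s_i$. The total contribution of $s_i$ is non-decreasing for $s_i\ge c-e$, so we may replace $s_i$ by $\min(s_i,c-e)$. With $j=i-e$, the contribution is then
\[
\tfrac12(c-e)^2+\chi_j(s_i)+O(n),\qquad \chi_j(s)=\tfrac12s_+^2+(gn-2j)s .
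\]
Each order $s\le0$ belongs to at most one node, and each positive order to at most two. Hence $s_i\ge j$ if $j\le0$, and $s_i\ge j/2$ if $j\ge0$. These inequalities survive the replacement. For $j\le0$ the function $\chi_j$ is increasing, so $\chi_j(s_i)\ge(gn-2j)j$. For $j\ge0$, completing the square gives
\[
\chi_j(s_i)\ge\tfrac12\bigl(gn-\tfrac32j\bigr)_+^2-\tfrac12(gn-2j)^2 .
\]
Summing over $j$ we obtain, up to $O(n^2)$, the number $n^3$ multiplied by
\[
\frac{(1+\alpha-\beta)^2}2+\int_{-\beta}^0(g-2y)y\,dy
+\frac12\int_0^{1-\beta}\Bigl[\bigl(g-\tfrac32y\bigr)_+^2-(g-2y)^2\Bigr]dy=\Pi .\qedhere
\]
\end{proof}

\begin{lemma}\label{cyc}
For $l\ge1$ we have $\ord_{\Phi_l}P\ge-\omega_l$, where
\begin{equation}\label{omega}
\omega_l=\sum_{i=0}^{n-1}\max\left\{\fl{a+i}l-\fl{n-1-i}l,\ -\fl{a+i}l-\fl il\right\}.
\end{equation}
Moreover, $\omega_l=0$ for $l\ge c$, and $\omega_l\le(c-l)_+$ for $l>c/2$.
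\end{lemma}

\begin{proof}
We use \eqref{exp0}; here $X-F$ has order $0$. Let $0\le\kappa<l$. If $m\equiv a+\kappa \pmod l$, then $u_m$ has order $\lfloor(a+\kappa)/l\rfloor$. If $k\equiv\kappa-e\pmod l$, then $w_k$ has order $-\lfloor(c-1-\kappa)/l\rfloor$. Two nodes of the same kind with congruent indices have a difference of order $1$. Put
\[
A(i)=\fl il+\fl{a+i}l,\qquad B(i)=\fl il-\fl{c-1-i}l .
\]
Then $j$ lattice nodes in the class $\kappa$, together with their squared differences, contribute $\sum_{h=0}^{j-1}A(\kappa+hl)$. Likewise $j$ pole nodes in the class $\kappa$ contribute $\sum_{h=0}^{j-1}B(\kappa+hl)$. The numbers $\kappa+hl$ are distinct non-negative integers, and $A$ and $B$ are non-decreasing. So a term of \eqref{heine} with $r$ pole nodes has order at least
\[
\sum_{i=0}^{n-r-1}A(i)+\sum_{i=0}^{r-1}B(i)\ge\sum_{i=0}^{n-1}\min\{A(i),B(n-1-i)\}=-\omega_l .
\]
For $l\ge c$ all the integer parts in \eqref{omega} vanish. The last claim follows from $\omega_l\le\sum_i\lfloor(a+i)/l\rfloor$.
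\end{proof}

For $h^+$ we take $x=-1$ and consider
\[
P^+:=G_f(z)\,\Delta_{e,f}(X;-1,z)=P|_{x=-1}\big/G_e(-1).
\]
If $l$ is even, the zeros and the poles of $W$ now fall into the same classes modulo $\Phi_l$. This makes the denominator much smaller.

\begin{lemma}\label{merge}
For even $l$ we have $\ord_{\Phi_l}P^+\ge-\omega'_l(e)$, where
\[
\omega'_l(e)=\min\bigl\{n,\ (c-l)_++(c-e-\lceil l/2\rceil)_+\bigr\}.
\]
\end{lemma}

\begin{proof}
Besides Lemma~\ref{cyc}, we use only the following properties of $x=-1$ and the prime $\varpi=\Phi_l(p)$.
\begin{enumerate}
\item[(a)] Modulo $\varpi$, the element $p$ has multiplicative order $l$, and $x\equiv p^{\lfloor l/2\rfloor}$.
\item[(b)] The elements $q^m$ and $p^k/x$ $(m,k\in\Z)$ are distinct, and the difference of any two of them has order $0$ or $1$ at $\varpi$.
\end{enumerate}
By (a), these elements fall into $l$ classes modulo $\varpi$. For a class $\kappa$, let $b_\kappa$ be the number of poles of $W$ in it, minus the number of the zeros $1,q,\dots,q^{a-1}$ in it. Then $\sum b_\kappa=c-a=n$. Poles and zeros have consecutive indices, so $|b_\kappa-b|\le1$ with $b=\lfloor c/l\rfloor-\lfloor a/l\rfloor$.

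We use \eqref{exp0}. By (b), in the class $\kappa$ we have $\ord u_m=-b_\kappa$ and $\ord w_k=1-b_\kappa$, while $\ord(X-F)\ge-1$. So every mass in this class has order at least $-b_\kappa$. Suppose that $T$ has $j_\kappa$ nodes in the class $\kappa$. Since $\sum(j_\kappa-b_\kappa)=0$, the corresponding term has order at least
\[
\sum_\kappa j_\kappa(j_\kappa-1-b_\kappa)
=-n+\sum_\kappa\bigl[(j_\kappa-b_\kappa)^2+(j_\kappa-b_\kappa)(b_\kappa-b)\bigr]\ge-n .
\]

If $l\le2c/3$, the second entry of the minimum is an integer which is at least $c-e-\frac12\ge n-\frac12$, and we are done. Let $l>2c/3$. The factor $p^h-x$ occurs at most $(c-e-1-h)_+$ times in $G_e(x)$, and it is divisible by $\varpi$ only if $h\equiv\lfloor l/2\rfloor\pmod l$. So only $h=\lfloor l/2\rfloor$ contributes, and $\ord G_e(x)\le(c-e-\lceil l/2\rceil)_+$. Lemma~\ref{cyc} gives $\ord P\ge-(c-l)_+$, which completes the proof.
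\end{proof}

\begin{corollary}\label{integer}
Put
\begin{align*}
d_n&=p^{-\nu}\,G_e(x)\,G_f(z)\prod_{l\ge1}\Phi_l(p)^{\omega_l},\\
d_n^+&=2^np^{-\nu}\,G_f(z)\prod_{l\ \mathrm{odd}}\Phi_l(p)^{\omega_l}\prod_{l\ \mathrm{even}}\Phi_l(p)^{\omega'_l(e)}.
\end{align*}
Then $d_n\Delta\in\Z[p,x^{\pm1},z^{\pm1},X]$ and $d_n^+\Delta|_{x=-1}\in\Z[p,z^{\pm1},X]$. The exponents of $x$ and $z$ in these polynomials are $O(n^2)$.
\end{corollary}

\begin{proof}
The polynomial $G_e(-1)$ is a divisor of $2^n$ times a product of $\Phi_l(p)$ with even $l$. Since $p$ and the $\Phi_l$ are monic and irreducible, both claims follow from Lemmas~\ref{den}--\ref{merge}.
\end{proof}

\section{Irrationality measure of $F$ and $h^+$}\label{sec3}

Now let $p$ be a fixed rational number with $|p|>1$, and let $x,z$ satisfy \eqref{xz}. Implied constants may depend on $p,x,z$. The series \eqref{exp0} converges absolutely. It is continuous in $x$ outside $\{0,1,p,\dots\}$, because $e\le a$. If $x$ is a positive power of $q$, we define $M_j$ by \eqref{exp0}; identities involving the $M_j$ then remain valid by continuity. Note that $d_n$ and $d_n^+$ are non-zero. We study $\Delta$ and these factors separately.

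\subsection{Asymptotic behaviour and non-vanishing of $\Delta$}

Define
\begin{align}
E&=(\alpha-\gamma)\bigl(\alpha+\tfrac12\bigr)+\alpha+\tfrac13,\label{E}\\
\rho(v)&=3(\alpha+v)^2-2(\beta+\gamma)(\alpha+v)+\beta\gamma-\tfrac12v^2,\qquad
I(\tau)=\int_{1-\tau}^1\rho(v)\,dv.\label{rho}
\end{align}
We have $\rho(0)=(2\alpha-\beta)(2\alpha-\gamma)-\alpha^2\ge0$ and $\rho'(v)\ge5v$. So $\rho$ is admissible in Lemma~\ref{crit}.

\begin{lemma}\label{arch}
Uniformly for $0\le r\le n$,
\[
|\Delta^{(r)}(F)|/r!\le|p|^{(I(r/n)-E)n^3+O(n^2)} .
\]
\end{lemma}

\begin{proof}
We use \eqref{exp0}. The coefficient of $(X-F)^r$ in \eqref{heine} comes from the sets $T$ with exactly $r$ pole nodes. The definitions give
\begin{align*}
\log_{|p|}|u_mz^{-m}|&\le-(a-f)m+O(n),\\
\log_{|p|}|w_k|&\le(a-f)k+\tfrac12(k+a)^2-\tfrac12k_+^2-\tfrac12(k+e)^2+O(n).
\end{align*}
Give $q^m$ the exponent $s=-m$ and $t_k$ the exponent $s=k$. Since $-m\le-a\le k$, we can number the nodes of $T$ by $i=0,\dots,n-1$ so that the exponents $s_i$ do not decrease and the lattice nodes come first. The product of squared differences is then at most $|p|^{\sum2is_i+O(n^2)}$.

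A lattice node with number $i$ has $m\ge a+n-r-1-i$. Apart from the factor $|z|^m$, it contributes at most $-(a-f+2i)m+O(n)$ to the exponent of $|p|$. The lattice nodes together contribute at most $-n^3\mathcal{E}(1-r/n)+O(n^2)$, where
\[
\mathcal{E}(w)=\int_0^w(\alpha-\gamma+2v)(\alpha+w-v)\,dv
=(\alpha-\gamma)\bigl(\alpha w+\tfrac12w^2\bigr)+\alpha w^2+\tfrac13w^3 .
\]

A pole node with number $i$ has $k\le a-e+i$. Its contribution is at most $2ik$ plus the above bound for $\log_{|p|}|w_k|$. The main term of this sum has derivative $2a-e-f+2i-k_+\ge0$ with respect to $k$. So we may put $k=a-e+i$, which gives $n^2\psi(i/n)+O(n)$ with
\[
\psi(v)=(2\alpha-\gamma+2v)(\alpha-\beta+v)-\alpha v-\tfrac12v^2 .
\]

Now $\psi+\mathcal{E}'=\rho$ and $\mathcal{E}(1)=E$. Hence the total exponent is at most
\[
n^3\Bigl(\int_{1-r/n}^1\psi(v)\,dv-\mathcal{E}(1-r/n)\Bigr)+O(n^2)=(I(r/n)-E)n^3+O(n^2).
\]
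Summing the remaining factors $\prod|z|^m$ over all $T$ gives at most $2^c(1-|z|)^{-n}$, which is absorbed by the error term.
\end{proof}

\begin{lemma}\label{nonzero}
If $f\ge1$, then $\Delta_{e,f}$ and $\Delta_{e,f-1}$ have no common zero.
\end{lemma}

\begin{proof}
Give $X$ any numerical value. By \eqref{exp0},
\[
H(y):=\sum_{j\ge0}M_jy^j=\sum_{m\ge a}\frac{u_m}{1-q^my}+(X-F)\sum_k\frac{w_k}{1-t_ky}.
\]
As $u_m\ne0$ for $m\ge a$, the function $H$ has infinitely many poles. So it is not rational.

Apply \eqref{shift} to $R=t^j(1-p^at)(1-xq^{c-e-1}t)W$. Here $R(1)=0$ and
\[
R(qt)=q^{j+a-f}\,t^j(1-qt)(1-xq^{-e}t)\,W(t).
\]
Multiplying the resulting recurrence by $y^{j+2}$ and summing over $j\ge0$, we find
\begin{equation}\label{feq}
\sigma_1(y)H(y)-\sigma_2(y)H(qy)=\sigma_3(y),
\end{equation}
where $\sigma_3$ is a polynomial of degree at most $1$ and
\[
\sigma_1(y)=(y-p^a)(y-xq^{c-e-1}),\qquad \sigma_2(y)=zq^{a-f}(y-1)(y-xq^{-e-1}).
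\]

Suppose that $\Delta_{e,f}=\det(M_{i+j})$ and $\Delta_{e,f-1}=\det(M_{i+j+1})$ both vanish. Then for $s=0,1$ there are polynomials $A_s\ne0$ and $B_s$ with
\[
\deg A_s\le n-1,\qquad\deg B_s\le n-2+s,\qquad A_sH-B_s=O(y^{2n-1+s}).
\]
The polynomial $A_0B_1-A_1B_0$ has degree at most $2n-2$ and is $O(y^{2n-1})$, so it is zero. Write $B_0/A_0=B_1/A_1=B/A$ in lowest terms, and let $d=\deg A\le n-1$. Then $\deg B\le n-2$. Dividing the relation for $s=1$ by $A_1/A$, which has degree at most $n-1-d$, gives $AH-B=O(y^{n+d+1})$. In particular $A(0)\ne0$, since $A$ and $B$ are coprime. By \eqref{feq}, the polynomial
\[
\sigma_1(y)B(y)A(qy)-\sigma_2(y)B(qy)A(y)-\sigma_3(y)A(y)A(qy)
\]
is $O(y^{n+d+1})$. Its degree is at most $n+d$, so it is zero.

Hence $H-B/A$ is a non-zero solution of the homogeneous form of \eqref{feq}. It vanishes at $y=0$ to some order $j>n$. Comparing lowest terms gives $\sigma_1(0)=q^j\sigma_2(0)$, that is, $zq^{a-f+j-n}=1$. This is impossible because $|z|<1$ and $|q|<1$.
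\end{proof}

\subsection{Asymptotic behaviour of $d_n$ and $d_n^+$}

We need the constants
\begin{align}
\delta(\alpha)&=\frac6{\pi^2}\int_0^\infty\!\!\int_0^1\lambda\left(\fl{1-s}\lambda-2\fl{\alpha+s}\lambda-\fl s\lambda\right)_{\!+}ds\,d\lambda,\label{delta}\\
\Omega&=\tfrac12(\alpha^2+\alpha)+\delta(\alpha),\nonumber\\
\Omega'&=\frac1{\pi^2}\Bigl[\tfrac43(1+\alpha-\beta)^3+\tfrac13(1+\alpha)^3-\tfrac4{27}(1+2\alpha-\beta)^3\Bigr],\nonumber
\end{align}
and the function $D(u)=\frac12\int_0^1(u+s)^2ds=\frac12(u^2+u)+\frac16$. For Euler's function we use the classical relations (see, e.g., \cite[Section~4.1]{CS})
\begin{equation}\label{phi}
\sum_{l\le L,\ l\ \mathrm{odd}}\phi(l)\sim\frac{2L^2}{\pi^2},\qquad
\sum_{l\le L,\ l\ \mathrm{even}}\phi(l)\sim\frac{L^2}{\pi^2}.
\end{equation}

\begin{lemma}\label{sums}
As $n\to\infty$, the quantity $n^{-3}\sum\phi(l)\omega_l$ tends to $\frac23\Omega$ if the sum is over odd $l$, and to $\frac13\Omega$ if it is over even $l$. For $n^{-3}\sum\phi(l)\omega'_l(e)$ the corresponding limits are $2\Omega'$ and $\Omega'$.
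\end{lemma}

\begin{proof}
Only $l\le2c$ contribute. Both $\omega_l$ and $\omega_l'(e)$ are $O(n^2/l)$, so the terms with $l<\varepsilon n$ contribute $O(\varepsilon n^3)$. For $l\ge\varepsilon n$ we have $\omega_l=n\,\omega(l/n)+O_\varepsilon(1)$ and $\omega_l'(e)=n\,\tilde\omega(l/n)+O(1)$, with the continuous functions
\begin{align*}
\omega(\lambda)&=\int_0^1\left[\fl{\alpha+s}\lambda-\fl{1-s}\lambda
+\left(\fl{1-s}\lambda-2\fl{\alpha+s}\lambda-\fl s\lambda\right)_{\!+}\right]ds,\\
\tilde\omega(\lambda)&=\min\bigl\{1,\ (1+\alpha-\lambda)_++(1+\alpha-\beta-\lambda/2)_+\bigr\}.
\end{align*}
By \eqref{phi}, the limits are the integrals of these functions against $4\pi^{-2}\lambda\,d\lambda$ for odd $l$, and against $2\pi^{-2}\lambda\,d\lambda$ for even $l$.

Since $\int_0^\infty\lambda\lfloor u/\lambda\rfloor\,d\lambda=\pi^2u^2/12$, we get
\[
\frac6{\pi^2}\int_0^\infty\lambda\,\omega(\lambda)\,d\lambda=D(\alpha)-D(0)+\delta(\alpha)=\Omega .
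\]
The function $\tilde\omega$ equals $1$ up to $\lambda_1=\frac23(1+2\alpha-\beta)$. It then has slope $-\frac32$ up to $\lambda_2=1+\alpha$, and slope $-\frac12$ up to $\lambda_3=2(1+\alpha-\beta)$, where it reaches $0$. Hence
\[
\frac2{\pi^2}\int_0^\infty\lambda\,\tilde\omega(\lambda)\,d\lambda
=\frac1{\pi^2}\Bigl(\frac{\lambda_3^3}6+\frac{\lambda_2^3}3-\frac{\lambda_1^3}2\Bigr)=\Omega'.\qedhere
\]
\end{proof}

\begin{corollary}\label{dn}
We have $|d_n|=|p|^{(K-\Pi+o(1))n^3}$ and $|d_n^+|=|p|^{(K^+-\Pi+o(1))n^3}$, where
\[
K=D(\alpha-\beta)+D(\alpha-\gamma)+\Omega,\qquad K^+=D(\alpha-\gamma)+\tfrac23\Omega+\Omega'.
\]
\end{corollary}

\begin{proof}
We have $\log_{|p|}|G_f(z)|=D(\alpha-\gamma)n^3+O(n^2)$, and similarly for $G_e(x)$. M\"obius inversion of $p^l-1=\prod_{d\mid l}\Phi_d(p)$ gives $\log_{|p|}|\Phi_l(p)|=\phi(l)+O(1)$. These errors add up to $O(n^2\log n)$. Now apply Lemma~\ref{sums}.
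\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec33}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p$ be an integer. Take $a=\lfloor\alpha n\rfloor+1$, $e=\lfloor\beta n\rfloor$, and the two values $f=\lfloor\gamma n\rfloor$ and $f=\lfloor\gamma n\rfloor+1$. By Corollary~\ref{integer}, the two polynomials $d_n\Delta$ lie in $\Z[X]$ after multiplication by positive integers of size $\exp O(n^2)$, which clear the powers of $x$ and $z$. By Lemma~\ref{nonzero} they satisfy condition (i) of Lemma~\ref{crit}. By Lemma~\ref{arch} and Corollary~\ref{dn} they satisfy (ii), with $\xi=F$, $\Lambda=|p|$ and
\[
S=E+\Pi-K .
\]
For $x=-1$ we use $d_n^+\Delta$ instead, and $S$ is replaced by $S^+=E+\Pi-K^+$. It remains to choose the parameters. The values of $\delta$ are taken from Lemma~\ref{app} in the appendix.

For general $x$, let $(\alpha,\beta,\gamma)=(\frac13,\frac19,\frac19)$. Then \eqref{Pi}, \eqref{E} and \eqref{rho} give
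\[
E+\Pi>1.5227,\qquad K=\tfrac{67}{81}+\delta(\tfrac13)<0.8813,\qquad
I(\tau)=\tfrac{689}{162}\tau-\tfrac{59}{18}\tau^2+\tfrac56\tau^3 .
\]
Thus $I(0.1725)<0.6405<S$, and $\mu(F)\le1/0.1725<5.8$.

For $x=-1$, let $(\alpha,\beta,\gamma)=(\frac12,\frac1{12},\frac14)$. Then $E+\Pi>1.9600$ and
\[
K^+=\tfrac{55}{96}+\tfrac23\delta(\tfrac12)+\frac{11293}{2916\pi^2}<0.9850,\qquad
I(\tau)=\tfrac{253}{48}\tau-\tfrac{11}3\tau^2+\tfrac56\tau^3 .
\]
Thus $I(0.2156)<0.9744<S^+$, and $\mu(h^+)\le1/0.2156<4.64$.
\end{proof}

\section{Improvement in the special case \eqref{piq}}\label{sec4}

In this section
\[
p=y^2,\qquad x=-1,\qquad z=1/y,\qquad \Delta^*=\Delta_{e,f}(X;-1,1/y),
\]
so that $F=\frac12+h^+(1/y,1/y^2)$. At first $y$ is an indeterminate. The factor $G_f(z)$ now consists of cyclotomic polynomials as well, and the symmetry of $\Delta$ allows us to reduce it.

\begin{lemma}\label{integerpi}
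There is an integer $\nu^*=2\Pi n^3+O(n^2)$ such that $d_n^*\Delta^*\in\Z[y,X]$, where
\[
d_n^*=2^ny^{-\nu^*}\prod_{l\ \mathrm{even}}\Phi_{2l}(y)^{\omega'_l(e)}
\prod_{l\ \mathrm{odd}}\Phi_{2l}(y)^{\omega_l}\,\Phi_l(y)^{\omega'_l(f)} .
\]
\end{lemma}

\begin{proof}
We have $\Phi_l(y^2)=\Phi_{2l}(y)$ for even $l$, and $\Phi_l(y^2)=\Phi_l(y)\Phi_{2l}(y)$ for odd $l$. Since $p^h-1/y=(y^{2h+1}-1)/y$, the factor $G_f(1/y)$ is $y^{O(n^2)}$ times a product of $\Phi_l(y)$ with odd $l$. So Corollary~\ref{integer} gives the assertion at every prime of $\Z[y]$ except the $\varpi=\Phi_l(y)$ with odd $l$.

At such a prime, $p=y^2$ has multiplicative order $l$ and $1/y\equiv p^{(l-1)/2}$. The difference of two distinct powers of $y$ has order $0$ or $1$. Thus properties (a) and (b) in the proof of Lemma~\ref{merge} hold for $x=1/y$. Also, $\varpi$ divides $\Phi_l(p)$ exactly once and divides no other $\Phi_{l'}(p)$. That proof, with $e$ and $f$ interchanged, therefore shows that the Laurent polynomial $G_e(z)\Delta_{f,e}(X;1/y,z)$ in the indeterminate $z$ has order at least $-\omega_l'(f)$. Put $z=-1$ and note that $\varpi$ does not divide $G_e(-1)$. By Lemma~\ref{sym} we get $\ord_\varpi\Delta^*\ge-\omega'_l(f)$.
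\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}]
Let $y$ be an integer with $|y|\ge2$, and let $\beta=\gamma$. We have $\phi(2l)=2\phi(l)$ for even $l$ and $\phi(2l)=\phi(l)$ for odd $l$. Hence Lemma~\ref{sums} gives
\[
|d_n^*|=|y|^{(2\Omega'+\frac23\Omega+2\Omega'-2\Pi+o(1))n^3}=p^{(K^*-\Pi+o(1))n^3},\qquad
K^*=\tfrac13\Omega+2\Omega'.
\]
As in Section~\ref{sec33}, Lemma~\ref{crit} applies to the two polynomials $d_n^*\Delta^*$, now with $S^*=E+\Pi-K^*$. For $(\alpha,\beta,\gamma)=(1,\frac13,\frac13)$ we have $\delta(1)=0$, $E+\Pi=\frac{874}{243}>3.5967$ and
\[
K^*=\frac13+\frac{8792}{729\pi^2}<1.5554,\qquad
I(\tau)=\tfrac{161}{18}\tau-\tfrac{29}6\tau^2+\tfrac56\tau^3 .
\]
Thus $I(0.264)<2.0399<S^*$, and the measure is at most $1/0.264<3.79$.
\end{proof}

\section{Final remark on rational bases}\label{sec5}

Corollary~\ref{integer} is a statement about polynomials in $p$. It can therefore be used for rational $p$, once the degree in $p$ is known.

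\begin{proof}[Proof of Theorem~\ref{rational}]
First regard $p$ and $z$ as indeterminates, and let $x$ be an indeterminate or $-1$. Define $\deg_p$ of a series in $z$ as the supremum of the degrees of its coefficients. The termwise estimates in the proof of Lemma~\ref{arch} hold with $\deg_p$ in place of $\log_{|p|}|\cdot|$, and so does Corollary~\ref{dn}. Since $\deg_p(X-F)=0$ and $I$ is increasing, it follows that
\[
\deg_p(d_n\Delta)\le(I(1)-S+o(1))n^3,\qquad
\deg_p(d_n^+\Delta|_{x=-1})\le(I(1)-S^++o(1))n^3 .
\]
Now put $p=b_1/b_2$, and multiply the polynomials of Section~\ref{sec33} by the corresponding power of $b_2$. Then Lemma~\ref{crit} applies with $S$ replaced by
\[
S-(I(1)-S)\frac{\log b_2}{\log|p|},
\]
provided this number is positive. That is the case when $\log b_2/\log|b_1|<S/I(1)$. The same holds with $S^+$.

Take $\alpha=\beta=\gamma=0$. Then $I(1)=\frac56$ and $E+\Pi=\frac79$, so that
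\[
S=\tfrac49-\delta(0)>0.3354,\qquad
S^+=\tfrac{11}{18}-\tfrac23\delta(0)-\frac{41}{27\pi^2}>0.3845 .
\]
Hence $S/I(1)>0.402$ and $S^+/I(1)>0.461$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Here we estimate the four values of the integral \eqref{delta} which were used above.

\begin{lemma}\label{app}
We have $\delta(0)<0.1090$, $\delta(\frac13)<0.0541$, $\delta(\frac12)<0.0295$ and $\delta(1)=0$.
\end{lemma}

\begin{proof}
For $\alpha=1$ the integrand vanishes. For every $\alpha$ it vanishes when $s>1$, so we may integrate over all $s\ge0$.

Let $\alpha=0$. On $j\lambda\le s<(j+1)\lambda$, the expression in parentheses in \eqref{delta} takes at most two consecutive integer values, and its mean is $1/\lambda-4j-1$. So its positive part has mean $(1/\lambda-4j-1)_+$, and
\[
\delta(0)=\frac6{\pi^2}\sum_{j\ge0}\int_0^\infty\lambda\bigl(1-(4j+1)\lambda\bigr)_+d\lambda
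=\frac1{\pi^2}\sum_{j\ge0}\frac1{(4j+1)^2}=0.10890\ldots
\]

For $\alpha=1/k$, the substitution $\lambda=1/(ky)$, $s=u\lambda$ gives
\[
\delta\Bigl(\frac1k\Bigr)=\frac6{\pi^2k^3}\int_0^\infty\frac{T_k(y)}{y^4}\,dy,\qquad
T_k(y)=\int_0^\infty\bigl(\lfloor ky-u\rfloor-2\lfloor y+u\rfloor-\lfloor u\rfloor\bigr)_+du .
\]

The function $T_2$ has period $1$, and it equals $\min(2y-1,1-y)_+$ on $[0,1]$. The first two periods contribute $\frac38$ and $\frac{53}{5400}$ to the integral. The others contribute at most $\frac1{12}\sum_{j\ge2}(j+\frac12)^{-4}<0.00312$. Hence $\delta(\frac12)<\frac3{4\pi^2}\cdot0.388<0.0295$.

The integrand of $T_3$ is a step function of $u$, with jumps at $u\equiv0,3y,-y\pmod1$. So $T_3$ is continuous, and it is linear between consecutive points of $\frac13\Z\cup\frac14\Z$. It vanishes on $[0,\frac13]$ and has the values
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccccccc}
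y&\frac12&\frac23&\frac34&1&\frac54&\frac43&\frac32&\frac53&\frac74&2&\frac94&\frac73&\frac52&\frac83&\frac{11}4&3\\ \hline
T_3(y)&\frac12&\frac13&\frac12&0&\frac34&\frac23&1&\frac23&\frac34&1&\frac32&\frac43&\frac32&\frac53&\frac74&2
\end{array}
\]
It follows that $\int_0^3T_3(y)y^{-4}dy=2.30337\ldots$. The integrand of $T_3$ is at most $(y+3-4u)_+$, so $T_3(y)\le(y+3)^2/8$ and $\int_3^\infty T_3(y)y^{-4}dy\le\frac7{72}$. Hence $\delta(\frac13)<\frac2{9\pi^2}\cdot2.4007<0.0541$.
\end{proof}

\end{document}
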